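\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xx}{\mathfrak x}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The second Brauer--Thrall theorem]{Gorenstein-projective modules and the second Brauer--Thrall theorem}
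\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field whose Gorenstein-projective modules form a contravariantly finite subcategory, for instance a Gorenstein algebra. We prove the second Brauer--Thrall theorem for this subcategory: either it is of finite type, or it contains one-parameter families of indecomposable modules in infinitely many dimensions. The proof takes place in the stable category. It uses neither coverings nor the classical theorem.

As applications, finite type of the monomorphism category $\Mon(Q,\GP(A))$ of a Gorenstein algebra is characterized by finiteness in each dimension and by the absence of generic modules; and a Gorenstein order with an isolated singularity is shown to have infinitely many indecomposable Cohen--Macaulay modules of one rank as soon as it has infinitely many in all.
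\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$, and $\GP(A)$ the category of its finite-dimensional Gorenstein-projective modules. Monomorphism categories supply many examples. If $A$ is Gorenstein and $Q$ is a finite acyclic quiver, then $\GP(kQ\otimes_kA)=\Mon(Q,\GP(A))$, by K. Song and P. Zhang [SZ, Corollary 3.6]. The best known case is the submodule category of $k[x]/\langle x^t\rangle$. It is of finite type for $t\le5$, and for $t=6$ it already contains one-parameter families of indecomposables ([RS]). This paper asks whether such families are always the reason for infinite type.

For the whole module category this is the second Brauer--Thrall conjecture. After the work of L. A. Nazarova and A. V. Roiter [NR], it was proved by R. Bautista [Ba] and K. Bongartz [Bo], by means of coverings and the multiplicative basis theorem [BGRS]. Analogues are known for isolated hypersurface singularities in characteristic different from $2$ ([D]), for totally reflexive modules over certain commutative local rings ([CJRSW]), and for the good modules of a quasi-hereditary algebra (a result of Z. Zeng, see [BPS, \S1]). For Gorenstein algebras, finite type of $\GP(A)$ has been characterized through infinitely generated modules ([C], [Be]) and through endomorphism algebras ([LZ]; compare [SZ, Theorem 6.1]). These criteria produce no families. To our knowledge it was not known whether $\GP(A)$ can be infinite while being finite in each dimension.

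\subsection{} We show that it cannot. Suppose that $\GP(A)$ is contravariantly finite in $A$-mod, which holds for all Gorenstein algebras and all virtually Gorenstein algebras ([AR], [Be]). {\it If $\GP(A)$ is not of finite type, then for infinitely many $d$ it contains a one-parameter family of indecomposable modules of dimension $d$} (Theorem \ref{main}). There is no restriction on the characteristic or on the self-injective dimension.

The classical theorem gives no information here, since the families it provides need not be Gorenstein-projective. Its proof does not carry over either, since $\GP(A)$ behaves badly under passage to factor algebras. We argue instead in a triangulated category with Auslander--Reiten translation $\tau$ and with finitely many objects of each size. There are four steps.

(1) If a coherent functor vanishes on an indecomposable object $X$, then its values on $\tau^{\pm1}X$ have bounded dimension (Theorem \ref{bound}). Otherwise a cone would remember the cross-ratio of four lines in a plane.

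(2) If no indecomposable object is $\tau$-periodic, then every object is, in a canonical way, the cone of a map between sums of objects from a finite list (Theorem \ref{approx}).

(3) Such cones are governed by a rational piecewise quadratic form. Its positivity forces a $\tau$-periodic object to exist (Theorem \ref{periodic}).

(4) In infinite type this leads to a tube, and a tube yields a family (Section 6).

Step (2) is reminiscent of the recent theorem that tame algebras have representation dimension at most three ([CCWX]), but the proofs are different. Step (3) is a form of Tits' dimension count, combined with the theory of non-commutative rank ([FR], [IQS]; see also [CB2]). The idea of passing from a tube to a family over a power series ring is familiar from generic modules ([K]). The passage from one dimension to infinitely many is the argument of S. O. Smal\o\ [Sm].

\subsection{} For a Gorenstein algebra $A$ it follows that $\Mon(Q,\GP(A))$ is of finite type if and only if it is finite in each dimension, if and only if $kQ\otimes_kA$ has no generic Gorenstein-projective module. Over an uncountable field, countable type implies finite type (Corollary \ref{mon}). For self-injective algebras, Theorem \ref{main} is the classical theorem with a new proof.

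The method also applies in positive Krull dimension. A Gorenstein order of infinite Cohen--Macaulay type with an isolated singularity has infinitely many indecomposable Cohen--Macaulay modules of the same rank (Theorem \ref{orders}).

Step (3) uses that $\tau$ is an autoequivalence of the stable category. For this reason the categories $^\perp T$, with $T$ an arbitrary cotilting module, are not covered.

\section{\bf Preliminaries on discrete triangulated categories}

This section sets up the framework of Sections 3--5 and shows that the stable category of $\GP(A)$ fits into it.

\subsection{} The field $k$ is algebraically closed, and $D=\Hom_k(-,k)$. By $\T$ we denote a Hom-finite Krull--Schmidt $k$-linear triangulated category with a Serre functor $\tau[1]$. Thus $\tau$ is an autoequivalence, and there are natural isomorphisms
$$\Hom(X,Y[1])\cong D\Hom(Y,\tau X).$$
This amounts to the existence of Auslander--Reiten triangles $\tau X\to E\to X\to\tau X[1]$ ([RV]). We write $\hom(X,Y)=\dim_k\Hom(X,Y)$. The codimension of the subspace of maps which factor through $\add(W)$ is denoted by $\hom_W(X,Y)$. The number of indecomposable summands of $X$, counted with multiplicity, is $\nu(X)$.

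\begin{defn}
A size function on $\T$ assigns to each isomorphism class an integer $|X|\ge0$, additive on direct sums and positive on non-zero objects, such that

{\rm (S1)} for each object $W$ there is a constant $c_W$ with $\hom(W,X)\le c_W|X|$ for all $X$;

{\rm (S2)} there is an object $G$ with $|X|\le\hom(G,X)$ for all $X$.

\noindent A category $\T$ with a size function is discrete if it has only finitely many isomorphism classes of each size.
\end{defn}

The letter $G$ is reserved for an object as in (S2). For an autoequivalence $\Phi$ we have $|\Phi X|\le\hom(\Phi^{-1}G,X)$, so $\Phi$ changes sizes by a bounded factor. Likewise, the size of a term of a triangle is at most a constant times the sum of the sizes of the other two. By Serre duality the definition is self-dual: in $\T^{op}$ the roles of $\tau$ and $G$ are played by $\tau^{-1}$ and $\tau G[1]$.

\subsection{} For a map $u:U\to U'$, let $r_u(X)$ be the rank of $\Hom(u,X):\Hom(U',X)\to\Hom(U,X)$. Serre duality gives
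$$r_u(X)=\rank\Hom(X,\tau u[1]).\eqno(2.1)$$

\begin{lem}\label{rank}
Let $\T$ have a size function.

{\rm (i)} For fixed $U$ and $W$, the functions $\hom_W(U,-)$ and $\hom_W(-,U)$ are of the form $r_u$. So is the multiplicity of a fixed indecomposable object as a direct summand.

{\rm (ii)} For each $u$ there is a constant $c$ such that $|r_u(X')-r_u(X)|\le c|Y|$ for every triangle $Y\to X'\to X\to Y[1]$.

{\rm (iii)} For a triangle $Z\xrightarrow{f}V\xrightarrow{b}X\xrightarrow{\delta}Z[1]$ and any object $U$,
$$\dim\cok\Hom(U,b)=\dim\cok\Hom(f,\tau U).$$
\end{lem}

\begin{proof}
(i) If $K\xrightarrow{u}U\xrightarrow{v}U'\to K[1]$ is a triangle, then $r_u(X)=\dim\cok\Hom(v,X)$. Take for $v$ a left $\add(W)$-approximation, respectively a left almost split map. For $\hom_W(-,U)$ use the dual argument and (2.1).

(ii) For $H=U$ and $H=U'$, the kernel and the cokernel of $\Hom(H,X')\to\Hom(H,X)$ have dimension at most a constant times $|Y|$.

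(iii) This is Auslander's defect formula. The two sides are the ranks of $\Hom(U,\delta)$ and $\Hom(\delta,\tau U[1])$, which are dual maps.
\end{proof}

\subsection{} Let $A$ be a finite-dimensional $k$-algebra, and $\Rep_d(A)$ the affine variety of algebra maps $A\to M_d(k)$. Its ${\rm GL}_d$-orbits are the isomorphism classes of $d$-dimensional modules. Recall that $\GP(A)$ is a resolving subcategory of $A$-mod, and a Frobenius category whose projective objects are the projective modules. So its stable category $\underline{\GP}(A)$ is triangulated ([H]). We represent objects of $\underline{\GP}(A)$ by modules without projective summands, and let $|X|$ be the dimension of this representative.

\begin{lem}\label{gp}
Suppose that $\GP(A)$ is contravariantly finite in $A$-{\rm mod}.

{\rm (i)} The category $\underline{\GP}(A)$ has a Serre functor, $|-|$ is a size function, and $|E|\le|\tau X|+|X|$ for every Auslander--Reiten triangle $\tau X\to E\to X\to\tau X[1]$.

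{\rm (ii)} The Gorenstein-projective modules form an open subset of $\Rep_d(A)$.
\end{lem}

\begin{proof}
(i) By [KS], $\GP(A)$ is functorially finite, so it has Auslander--Reiten sequences by [AS, Theorem 2.4]. This gives the Serre functor and the inequality. Condition (S1) is clear.

Let $G_0\to A/\rad A$ be a right $\GP(A)$-approximation. If $X$ has no projective summand, then each map from $X$ to a projective module lands in the radical. So there is a well-defined surjection $\underline{\Hom}(X,G_0)\to\Hom_A(X,A/\rad A)$, and
$$|X|\le\dim A\cdot\dim(X/\rad X)\le\dim A\cdot\hom(X,G_0).$$
Serre duality now gives (S2).

(ii) For a simple module $S$, let $Y_S$ be the kernel of its minimal right $\GP(A)$-approximation. By Wakamatsu's lemma and dimension shifting, $\Ext_A^i(\GP(A),Y_S)=0$ for $i\ge1$. By induction on the length, as in [AR, \S3], every module $M$ fits into an exact sequence $0\to Y\to X\to M\to0$, with $X\in\GP(A)$ and $Y$ filtered by the $Y_S$. Hence $M\in\GP(A)$ if and only if $\Ext^1_A(M,\bigoplus_SY_S)=0$. This is an open condition.
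\end{proof}

\section{\bf Generic cones}

\subsection{} Throughout Sections 3--5, $\T$ is discrete. Our first goal is the following bound.

\begin{thm}\label{bound}
For each map $u$ in $\T$ there is a constant $c$ such that $r_u(X)=0$ implies $r_u(\tau X)\le c\,\nu(X)$ and $r_u(\tau^{-1}X)\le c\,\nu(X)$.
\end{thm}

\subsection{} A linear family of maps has only finitely many cones, so it is generically trivial to first order. The next lemma makes this precise.

\begin{lem}\label{generic}
Let $\mathcal L\subseteq\Hom(U,V)$ be a linear subspace. For all $f$ in a dense open subset of $\mathcal L$, the triangle $U\xrightarrow{f}V\xrightarrow{b}C\to U[1]$ has the following properties.

{\rm (i)} For each $g\in\mathcal L$ there is a map $\varepsilon:V\to C$ with $bg=\varepsilon f$.

{\rm (ii)} If $C'$ is the cone of any element of $\mathcal L$, then $\dim\End(C)\le\dim\End(C')$.
\end{lem}

\begin{proof}
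The cones of the elements of $\mathcal L$ have bounded size, so there are finitely many of them, say $C_1,\dots,C_m$. Take $f$ such that all the maps $\Hom(C_i[j],f)$ and $\Hom(f,C_i[j])$, with $j=0,-1$, have the largest rank that occurs on $\mathcal L$.

(i) If $\varphi$ has maximal rank in a linear space of linear maps over an infinite field, then every member of the space sends $\Ker\varphi$ into the image of $\varphi$. Apply this to $\varphi=\Hom(C[-1],f)$ and to the connecting map $a:C[-1]\to U$, which lies in $\Ker\varphi$. It follows that $ga$ factors through $f$, so $bga=0$. Therefore $bg$ factors through $f$.

(ii) For any $Y$ we have $\hom(Y,C)=\dim\cok\Hom(Y,f)+\dim\Ker\Hom(Y[-1],f)$, and there is a similar formula for $\hom(C,Y)$. By the choice of $f$, they give $\hom(C,C)\le\hom(C,C')\le\hom(C',C')$.
\end{proof}

\subsection{} We apply this to a family modelled on the four subspace problem.

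\begin{lem}\label{four}
Let $u:U\to U'$ be a map and $X$ an indecomposable object with $r_u(\tau X)=0$. Then $r_u(X)\le12\hom(U,U')$.
\end{lem}

\begin{proof}
Put $l=r_u(X)$, $h=\hom(U,U')$ and $J=\rad\End(X)$. Suppose that $l>12h$.

{\it Step 1: choice of four elements.} The space $\Hom(U',X)u$ is an $\End(X)$-module. Choose a basis $e_1,\dots,e_l$ of it with $Je_i\subseteq F_{i+1}$, where $F_i$ is the span of $e_i,\dots,e_l$. Write $e_i=e_i'u$, and put $B_i=e_i'\Hom(U,U')\subseteq\Hom(U,X)$. Then $\dim B_i\le h$.

If $B$ is a subspace of $\Hom(U,X)$ and $e_i\in F_{i+1}+B$, then $B\cap F_i\ne B\cap F_{i+1}$. For a given $B$ this happens for at most $\dim B$ indices $i$. Among the $l^4$ quadruples $(i_1,\dots,i_4)$, therefore, at most $4\cdot l^3\cdot3h<l^4$ satisfy $e_{i_s}\in F_{i_s+1}+\sum_{t\ne s}B_{i_t}$ for some $s$. Pick one of the others and rename its indices $1,2,3,4$. Then there are linear forms $\ell_1,\dots,\ell_4$ on $\Hom(U,X)$ with
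$$\ell_i(e_i)=1,\qquad\ell_i(Je_i)=0,\qquad\ell_i(B_j)=0\quad(1\le i,j\le4,\ j\ne i).\eqno(3.1)$$

{\it Step 2: a linear family.} Identify $\Hom(U,X^2)$ with $\Hom(U,X)\otimes k^2$. Let $\mathcal L\subseteq\Hom(U^4,X^2)$ consist of the maps with components $e_i\otimes v_i$, where $v_1,\dots,v_4\in k^2$. Choose $f=(e_i\otimes v_i)_i$ as in Lemma \ref{generic}, with the $v_i$ pairwise linearly independent. Put $f'=(e_i'\otimes v_i)_i$ and $\mathbf u=u^{\oplus4}$, so that $f=f'\mathbf u$. There is a morphism of triangles
\[\begin{CD}
U^4@>f>>X^2@>b>>C@>\delta>>U^4[1]\\
@V\mathbf uVV@|@VV\gamma V@VV\mathbf u[1]V\\
U'^4@>f'>>X^2@>b'>>C'@>\delta'>>U'^4[1].
\end{CD}\]
Let $g=(e_i\otimes w_i)_i$ be any element of $\mathcal L$, and write $bg=\varepsilon f$. By Serre duality, the hypothesis $r_u(\tau X)=0$ says that $\Hom(X,u[1])=0$. Hence $\delta'\gamma\varepsilon=\mathbf u[1]\delta\varepsilon=0$, and $\gamma\varepsilon=b'\psi$ for some $\psi\in\End(X^2)$. Now $b'g=\gamma\varepsilon f=b'\psi f$. So
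$$g=\psi f+f'\phi\quad\text{for some }\phi:U^4\to U'^4.\eqno(3.2)$$

{\it Step 3: the cross-ratio.} Let $\bar\psi\in M_2(k)$ be the residue of $\psi$ modulo $J$. The $i$-th component of (3.2) reads
$$e_i\otimes w_i\ \in\ e_i\otimes\bar\psi v_i+Je_i\otimes k^2+\sum_{j=1}^4B_j\otimes v_j.$$
Applying $\ell_i$ and using (3.1), we get $w_i\in\bar\psi v_i+kv_i$. Take $w_1=w_2=w_3=0$ and $w_4\notin kv_4$. Then $\bar\psi$ has three distinct eigenlines, so it is a scalar. This gives $w_4\in kv_4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{bound}.} By additivity we may assume that $X$ is indecomposable. Lemma \ref{four}, applied to $\tau^{-1}X$, bounds $r_u(\tau^{-1}X)$. By (2.1), the function $r_u$ is a function of the same kind on $\T^{op}$. So the same lemma in $\T^{op}$ bounds $r_u(\tau X)$. \qed

\section{\bf Approximations in the absence of periodic objects}

\subsection{} An indecomposable object $X$ is {\it periodic} if $\tau^nX\cong X$ for some $n\ge1$. From here to the end of Section 5 we put $W=G\oplus\tau G[1]$. Approximations are always taken with respect to $\add(W)$.

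\begin{thm}\label{approx}
Suppose that $\T$ has no periodic object. Then there is an object $Z_0$ such that $Z\in\add(Z_0)$ for every triangle $Z\to V\to X\to Z[1]$ in which $V\to X$ is a right approximation.
\end{thm}

\subsection{} Let $Z\xrightarrow{f}V\xrightarrow{b}X\to Z[1]$ be such a triangle. Lemma \ref{rank}(iii) gives
$$\hom_W(U,X)=\dim\cok\Hom(f,\tau U)\quad\text{for all }U.\eqno(4.1)$$
In particular, every map $Z\to\tau W$ extends along $f$.

\begin{lem}\label{step}
There is a constant $c$ such that $\hom_W(\tau^{-1}W,X)=0$ implies
$$\hom_{\tau W}(W,X)\le c\,\nu(X)\quad\text{and}\quad\hom_W(\tau W,X)\le c\,\nu(X).$$
\end{lem}

\begin{proof}
Since $\hom_{\tau W}(W,X)=\hom_W(\tau^{-1}W,\tau^{-1}X)$, the first inequality follows from Theorem \ref{bound} and Lemma \ref{rank}(i).

For the second we may assume that $X$ is indecomposable and not in $\add(W)$. Take a triangle as above with $b$ right minimal. Then both $f$ and $b$ are radical maps. By (4.1) with $U=\tau^{-1}W$, the map $f$ is a left approximation. It is left minimal because $b$ is radical. So a decomposition $Z=Z'\oplus Z''$ induces a decomposition $f\cong f'\oplus f''$. Since $X$ is indecomposable, one of $f',f''$ is an isomorphism, and as it is radical, its source is zero. Thus $Z$ is indecomposable.

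We have $\hom_W(Z,\tau W)=0$. By Theorem \ref{bound}, the number
$$\hom_{\tau W}(Z,\tau^2W)=\hom_W(\tau^{-1}Z,\tau W)$$
is bounded independently of $X$. A map $Z\to\tau^2W$ which factors through $\add(\tau W)$ extends along $f$. So $\cok\Hom(f,\tau^2W)$ has bounded dimension. By (4.1) this dimension is $\hom_W(\tau W,X)$.
\end{proof}

\begin{lem}\label{modify}
Let $X$ be any object, and $m=\hom_W(\tau^{-1}W,X)$. There is a triangle $W^m\to X'\to X\to W^m[1]$ with $\hom_W(\tau^{-1}W,X')=0$.
\end{lem}

\begin{proof}
By (4.1), $\cok\Hom(f,W)$ has dimension $m$. Representatives of a basis, together with $f$, form a left approximation $Z\to V\oplus W^m$. Let $X'$ be its cone. By Lemma \ref{rank}(iii), every map $\tau^{-1}W\to X'$ lifts to $V\oplus W^m$. The octahedral axiom for $Z\to V\oplus W^m\to V$ gives the triangle.
\end{proof}

\subsection{} To iterate Lemma \ref{step} we allow small errors. Fix a sequence of positive numbers $s_n\to\infty$. Let $\mathcal S$ be the class of sequences of objects $(X_n)$ with
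$$|X_n|=O(s_n),\qquad\nu(X_n)=o(s_n),\qquad\hom_W(\tau^{-1}W,X_n)=o(s_n).$$

\begin{lem}\label{iterate}
If $(X_n)\in\mathcal S$, then for each $i\ge0$ both $\hom_{\tau^{i+1}W}(\tau^iW,X_n)$ and $\hom_{\tau^iW}(\tau^{i+1}W,X_n)$ are $o(s_n)$.
\end{lem}

\begin{proof}
Choose $X_n'$ as in Lemma \ref{modify}. Then $|X_n'|=O(s_n)$, and $r_u(X_n')-r_u(X_n)=o(s_n)$ for every $u$, by Lemma \ref{rank}(ii). In particular, each fixed indecomposable object has multiplicity $o(s_n)$ in $X_n'$. For any $d$ there are finitely many indecomposables of size at most $d$, so $\nu(X_n')\le o(s_n)+|X_n'|/d$. As $d$ is arbitrary, $\nu(X_n')=o(s_n)$.

Now Lemma \ref{step} gives the assertion with $i=0$ for $(X_n')$, and therefore for $(X_n)$. The first of these two estimates says that $\hom_W(\tau^{-1}W,\tau^{-1}X_n)=o(s_n)$, so $(\tau^{-1}X_n)\in\mathcal S$. By induction $(\tau^{-i}X_n)\in\mathcal S$. The case $i=0$ for this sequence is the assertion.
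\end{proof}

\subsection{Proof of Theorem \ref{approx}.} We first show that only finitely many indecomposable objects $X$ satisfy $\hom_W(\tau^{-1}W,X)=0$. Otherwise there is a sequence $(X_n)$ of them with $s_n:=|X_n|\to\infty$, and it lies in $\mathcal S$.

Since there is no periodic object, we can choose $m\ge1$ such that $W$ and $\tau^mW$ have no indecomposable summand in common. Apply the first estimate of Lemma \ref{iterate} for $i=0,\dots,m-1$, and then the second for $i=m-1,\dots,0$. It follows that the composites
$$W\to\tau W\to\cdots\to\tau^mW\to\cdots\to\tau W\to W\to X_n$$
span a subspace of codimension $o(s_n)$ in $\Hom(W,X_n)$. Every composite $W\to\tau^mW\to W$ is radical. Hence the $\End(W)$-module $\Hom(W,X_n)$ is generated by $o(s_n)$ elements, and $\hom(W,X_n)=o(s_n)$. This contradicts (S2).

The argument used only that $G$ is a summand of $W$. Since $\tau G[1]$ is a summand too, it applies to $\T^{op}$. So only finitely many indecomposable objects $Z$ satisfy $\hom_W(Z,\tau W)=0$. By (4.1), their direct sum $Z_0$ has the required property. \qed

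\section{\bf Existence of periodic objects}

\subsection{} We now prove that the hypothesis of Theorem \ref{approx} fails unless $\T=0$.

\begin{thm}\label{periodic}
Every non-zero discrete category $\T$ contains a periodic object.
\end{thm}

\subsection{} We use the following description of the non-commutative rank ([FR], [IQS]). Let $\mathcal B$ be a linear space of maps $P\to P'$ between finite-dimensional $k$-spaces, and put
$$\rho=\min_{S\subseteq P}\,(\dim P/S+\dim\mathcal BS).$$
{\it Then the maximal rank of an element of $\mathcal B\otimes M_m(k)$ is at most $m\rho$ for all $m\ge1$, with equality for some $m$.} Equality for $m$ clearly implies equality for the multiples of $m$.

Let $Z_1,\dots,Z_p$ be pairwise non-isomorphic indecomposable objects. Let $W_1,\dots,W_n$ represent the indecomposable summands of $W$. For a vector $\theta=(\alpha,\beta)\in\mathbb N^{p+n}$ put
$$Z(\theta)=\bigoplus_iZ_i^{\alpha_i},\qquad V(\theta)=\bigoplus_jW_j^{\beta_j},\qquad\mathcal R(\theta)=\rad(Z(\theta),V(\theta)).$$
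For an object $Y$ and $\theta\in\mathbb R_{\ge0}^{p+n}$ define
$$\rho_Y(\theta)=\min\Big(\sum_i\alpha_i\operatorname{codim}S_i+\sum_j\beta_j\dim\sum_i\rad(Z_i,W_j)S_i\Big),$$
where the minimum is over all tuples of subspaces $S_i\subseteq\Hom(Y,Z_i)$. It is the minimum of finitely many linear forms with integer coefficients.

\begin{lem}\label{ncrank}
Let $\theta\in\mathbb N^{p+n}$. The maximal rank of $\Hom(Y,f)$, for $f\in\mathcal R(m\theta)$, is at most $m\rho_Y(\theta)$. Equality holds for all sufficiently divisible $m$.
\end{lem}

\begin{proof}
Let $P=\bigoplus_i\Hom(Y,Z_i)\otimes k^{\alpha_i}$, and let $\mathcal B$ be the space of the maps $\Hom(Y,f)$ with $f\in\mathcal R(\theta)$. Then $\mathcal B\otimes M_m(k)$ is the corresponding space for $m\theta$. The space $\mathcal B$ is stable under right multiplication by $\prod_iM_{\alpha_i}(k)$. So replacing $S\subseteq P$ by the submodule it generates does not change $\mathcal BS$. It is thus enough to take the minimum over the subspaces $S=\bigoplus_iS_i\otimes k^{\alpha_i}$, with $S_i=0$ if $\alpha_i=0$. This gives $\rho=\rho_Y(\theta)$.
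\end{proof}

\subsection{} Let $\mathcal C$ be the set of $\theta\in\mathbb R^{p+n}_{\ge0}$ with $\rho_{W[-1]}(\theta)\ge\sum_i\alpha_i\hom(W[-1],Z_i)$. It is a rational polyhedral cone. Put
$$q(\theta)=\sum_i\alpha_i\rho_{Z_i}(\theta)-\sum_j\beta_j\rho_{W_j}(\theta)+\sum_{j,j'}\beta_j\beta_{j'}\hom(W_j,W_{j'})-\sum_{i,j}\alpha_i\beta_j\dim\rad(Z_i,W_j).$$
This function is homogeneous of degree $2$. Note that in a triangle $Z\xrightarrow{f}V\xrightarrow{b}X\to Z[1]$ with $V\in\add(W)$, the map $b$ is a right approximation if and only if $\Hom(W[-1],f)$ is injective.

\begin{lem}\label{form}
{\rm (i)} If $\theta$ is a non-zero integral point of $\mathcal C$, then $q(\theta)>0$.

{\rm (ii)} If $Z(\theta)\to V(\theta)\to Y\to Z(\theta)[1]$ is a triangle whose second map is a minimal right approximation, then $\theta\in\mathcal C$ and $q(\theta)\le\dim\End(Y)$.
\end{lem}

\begin{proof}
(i) Choose $m$ so that equality holds in Lemma \ref{ncrank} for $W[-1]$, for all $Z_i$ and for all $W_j$. Write $Z=Z(m\theta)$ and $V=V(m\theta)$. Choose $f\in\mathcal R(m\theta)$ which attains these ranks and satisfies Lemma \ref{generic} for $\mathcal L=\mathcal R(m\theta)$. Let $Z\xrightarrow{f}V\xrightarrow{b}X\to Z[1]$ be a triangle. Since $\theta\in\mathcal C$, the map $b$ is a right approximation. Since $f$ is radical and $\theta\ne0$, we have $X\ne0$. So $b\ne0$, by (S2).

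Consider the linear map $\mathcal R(m\theta)\to\Hom(Z,X)$, $g\mapsto bg$. Its kernel is $f\End(Z)$, of dimension $\rank\Hom(Z,f)$. Its image contains $b\End(V)f=\Hom(V,X)f$, and by Lemma \ref{generic}(i) it equals this space. Moreover,
$$\dim\Hom(V,X)f=\hom(V,X)-\dim\End(X)b,$$
$$\hom(V,X)=\dim\End(V)-\rank\Hom(V,f).$$
Putting these together, we obtain
$$\dim\End(X)b=\rank\Hom(Z,f)-\rank\Hom(V,f)+\dim\End(V)-\dim\mathcal R(m\theta)=m^2q(\theta).$$
The left side is positive.

(ii) The first map $f_0$ of the given triangle is radical, and $\Hom(W[-1],f_0)$ is injective. So $\theta\in\mathcal C$ by Lemma \ref{ncrank}. We may assume $\theta\ne0$. With the notation of (i), the map $f_0^{\oplus m}\in\mathcal R(m\theta)$ has cone $Y^m$. Lemma \ref{generic}(ii) gives $m^2q(\theta)\le\dim\End(X)\le m^2\dim\End(Y)$.
\end{proof}

\begin{lem}\label{positive}
There is $\epsilon>0$ with $q(\theta)\ge\epsilon\|\theta\|^2$ on $\mathcal C$, where $\|\theta\|$ is the sum of the coordinates.
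\end{lem}

\begin{proof}
We may assume $\mathcal C\ne0$. The set $\{\theta\in\mathcal C\mid\|\theta\|=1\}$ is a finite union of rational polytopes, on each of which $q$ is a polynomial of degree at most $2$ with rational coefficients. The minimum of $q$ on this set is attained in the relative interior of a face of one of the polytopes, at a critical point of the polynomial on the affine span of that face. These critical points form a rational affine subspace, on which the polynomial is constant. Hence the minimum is also attained at a rational point. It is positive by Lemma \ref{form}(i).
\end{proof}

\subsection{Proof of Theorem \ref{periodic}.} Suppose that there is no periodic object. Let $Z_1,\dots,Z_p$ be the indecomposable summands of the object $Z_0$ of Theorem \ref{approx}. Then every object $Y$ lies in a triangle as in Lemma \ref{form}(ii), and $|Y|$ is at most a constant times $\|\theta\|$. By Lemmas \ref{form} and \ref{positive} there is a constant $c$ with
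$$|Y|^2\le c\dim\End(Y)\quad\text{for all }Y.$$
Let $Y$ be indecomposable. The objects $\tau^iY$ have isomorphic endomorphism algebras, so their sizes are bounded. Since $\T$ is discrete, two of them are isomorphic. Thus $Y$ is periodic, a contradiction. \qed

\section{\bf Finiteness of the category of Gorenstein-projective modules}

\subsection{} We come to the main theorem. A {\it one-parameter family} of $d$-dimensional modules is an irreducible locally closed curve in $\Rep_d(A)$ which meets each isomorphism class in finitely many points. It contains as many isomorphism classes as $k$ has elements.

\begin{thm}\label{main}
Let $A$ be a finite-dimensional $k$-algebra such that $\GP(A)$ is contravariantly finite in $A$-{\rm mod}. If $\GP(A)$ is not of finite type, then for infinitely many $d$ there is a one-parameter family of $d$-dimensional indecomposable Gorenstein-projective $A$-modules.
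\end{thm}

\subsection{} We begin with two lemmas on tubes.

\begin{lem}\label{tube}
Let $\T$ be discrete with infinitely many indecomposable objects. Suppose that $|E|\le|\tau X|+|X|$ for every Auslander--Reiten triangle $\tau X\to E\to X\to\tau X[1]$. Then the Auslander--Reiten quiver of $\T$ has a component $\mathbb ZA_\infty/\langle\tau^r\rangle$.
\end{lem}

\begin{proof}
A map from an object of a finite component to an indecomposable object outside it factors through arbitrarily long chains of irreducible maps inside the component, so it is zero. The same holds for maps in the other direction. By (S2), each finite component contains a summand of $G$, so there are finitely many of them. The objects without summands in these components therefore form a non-zero direct factor of $\T$. It is triangulated, stable under $\tau$, and discrete. By Theorem \ref{periodic}, some infinite component $\Delta$ contains a periodic object.

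The function $|-|$ is subadditive and unbounded on $\Delta$. By [HPR], a connected stable translation quiver without loops which has a periodic vertex and an unbounded subadditive function is a tube $\mathbb ZA_\infty/\langle\tau^r\rangle$. It remains to exclude a loop at a vertex $x$. In that case apply [HPR] to the connected double cover $\Delta\times\mathbb Z/2$, in which arrows change the second coordinate and $\tau$ preserves it. The covering involution exchanges the adjacent vertices $(x,0)$ and $(x,1)$. This is impossible, since automorphisms of a tube preserve the distance from the mouth.
\end{proof}

\begin{lem}\label{cones}
Suppose that the Auslander--Reiten quiver of $\T$ has a component $\mathbb ZA_\infty/\langle\tau^r\rangle$. Then there are pairwise non-isomorphic indecomposable objects $N_1,N_2,\dots$ and endomorphisms $t_n$ of $N_n$ such that $\cone(t_n^j)\cong N_j\oplus N_j[1]$ for $1\le j\le n$.
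\end{lem}

\begin{proof}
Denote the objects of the tube by $U_{i,l}$, with $i\in\mathbb Z/r$ and $l\ge1$, and put $U_{i,0}=0$. The Auslander--Reiten triangles have the form
$$U_{i,l}\xrightarrow{\binom{\mu}{\pi}}U_{i,l+1}\oplus U_{i+1,l-1}\xrightarrow{(\pi',\,-\mu')}U_{i+1,l}\longrightarrow U_{i,l}[1].\eqno(6.1)$$

We claim that every map $\varphi:U_{i,l}\to U_{j,m}$ with $m>l$ factors through any given irreducible map $\mu:U_{i,l}\to U_{i,l+1}$. Complete $\mu$ to a triangle (6.1) and write $\varphi=\varphi_1\mu+\varphi_2\pi$. If $l=1$ then $\pi=0$. Otherwise $\varphi_2=\varphi_3\mu'$ by induction on $l$, and $\varphi=(\varphi_1+\varphi_3\pi')\mu$. This proves the claim. In particular, two irreducible maps $U_{i,l}\to U_{i,l+1}$ differ by an automorphism of the target.

We now choose maps $\mu_{i,l}:U_{i,l}\to U_{i,l+1}$ and $\pi_{i,l}:U_{i,l}\to U_{i+1,l-1}$ by induction on $l$, starting with $\mu_{i,0}=0$ and $\pi_{i,1}=0$. Given $\pi_{i,l}$ and $\mu_{i+1,l-1}$, take a triangle (6.1) with $\pi=\pi_{i,l}$. After composing with an automorphism of $U_{i+1,l}$ we have $\mu'=\mu_{i+1,l-1}$. Put $\mu_{i,l}=\mu$ and $\pi_{i,l+1}=\pi'$. Then every mesh is a homotopy cartesian square.

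Put $N_j=U_{0,jr}$ for $j\ge0$. From now on, write $\mu:N_j\to N_{j+1}$ and $\pi:N_{j+1}\to N_j$ for the composites of $r$ of the chosen maps. By the octahedral axiom, homotopy cartesian squares can be pasted. So for $m\le n$ the square
\[\begin{CD}
N_n@>\mu^j>>N_{n+j}\\
@V\pi^mVV@VV\pi^mV\\
N_{n-m}@>\mu^j>>N_{n+j-m}
\end{CD}\]
is homotopy cartesian. The case $m=n$ gives triangles $N_n\to N_{n+j}\to N_j\to N_n[1]$.

Let $t_n=\mu\pi\in\End(N_n)$. For $j\le n$, the map $t_n^j$ is the composite of $\pi^j:N_n\to N_{n-j}$ and $\mu^j:N_{n-j}\to N_n$, whose cones are $N_j[1]$ and $N_j$. The octahedral axiom gives a triangle
$$N_j[1]\to\cone(t_n^j)\to N_j\to N_j[2],$$
whose last map is the composite $\cone(\mu^j)\to N_{n-j}[1]\to\cone(\pi^j)[1]$. By the square with $m=j$, the first of these two maps factors through $\pi^j[1]$ ([N, \S1.4]). So the composite vanishes, and the triangle splits.
\end{proof}

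\subsection{} The cone of $t_n-\lambda$ is a formal deformation of the cone of $t_n$. We realize it by modules of a fixed rank.

\begin{lem}\label{arcs}
Let $N_n$ and $t_n$ be as in Lemma \ref{cones}, with $\T=\underline{\GP}(A)$. Let $C_0$ be the module without projective summands which represents $N_1\oplus N_1[1]$, and $d=\dim C_0$. For each $n$ there is an $A[[\lambda]]$-module $L_n$, free of rank $d$ over $k[[\lambda]]$, such that $L_n/\lambda L_n\cong C_0$, and such that $N_j$ is a direct summand of the $A$-module $L_n/\lambda^jL_n$ for $1\le j\le n$.
\end{lem}

\begin{proof}
Write $N=N_n$ and lift $t_n$ to an $A$-map $t$. Choose a monomorphism $\iota:N\to P$ with $P$ projective and $\cok\iota\in\GP(A)$. Let $L$ be the cokernel of
$$\tbinom{t-\lambda}{\iota}:N[[\lambda]]\longrightarrow(N\oplus P)[[\lambda]].$$
It is free over $k[[\lambda]]$, since $\iota$ splits over $k$. The module $L/\lambda^jL$ lies in $\GP(A)$, and in $\T$ it is the cone of $t-\lambda$ on $N[\lambda]/(\lambda^j)\cong N^j$. Row and column operations bring this endomorphism to the form $1_{N^{j-1}}\oplus t^j$. Hence $L/\lambda^jL\cong N_j\oplus N_j[1]$ in $\T$ for $j\le n$.

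In particular $L/\lambda L\cong C_0\oplus P_0$ with $P_0$ projective. The inclusion of $P_0$ lifts to a map $P_0[[\lambda]]\to L$. The projection onto $P_0$ lifts step by step to a map $L\to P_0[[\lambda]]$, because
$$\Ext^1_{A[[\lambda]]}(L,P_0)\cong\Ext^1_A(L/\lambda L,P_0)=0.$$
The composite of the two lifts is an automorphism of $P_0[[\lambda]]$. So $L\cong L_n\oplus P_0[[\lambda]]$, and $L_n$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}.} Let $\T=\underline{\GP}(A)$, with the size function of Lemma \ref{gp}. It has infinitely many indecomposable objects.

{\it Step 1: $\T$ is not discrete.} Suppose that it is. Lemmas \ref{tube}--\ref{arcs} provide modules $N_j$ and $L_n$, and $|N_j|\to\infty$. Describe $L_n$ by an algebra map $\gamma_n:A\to M_d(k[[\lambda]])$, with constant term $C_0$ independent of $n$.

Let $k^*$ be the ultrapower of $k$ along a non-principal ultrafilter on $\mathbb N$. Coefficient by coefficient, the $\gamma_n$ define an algebra map $\gamma:A\to M_d(k^*[[\lambda]])$. Its constant term $C_0$ lies in the open set of Gorenstein-projective modules (Lemma \ref{gp}(ii)). So $\gamma$ is a point of this open set over the field $K=k^*((\lambda))$. By discreteness, the open set is a finite union of orbits. Hence there is a $d$-dimensional $A$-module $H$ which becomes isomorphic to $\gamma$ over the algebraic closure of $K$. By the Noether--Deuring theorem it does so over $K$.

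Clearing denominators, we get module maps from $H\otimes_kk^*[[\lambda]]$ to $\gamma$ and back, with composite $\lambda^c$ for some $c\ge1$. Fix $j>c$. Modulo $\lambda^j$, this statement involves finitely many coefficients and equations. So for some $n\ge j$ there are $A$-maps
$$H[\lambda]/(\lambda^j)\longrightarrow L_n/\lambda^jL_n\longrightarrow H[\lambda]/(\lambda^j)$$
with composite $\lambda^c$. This composite is the tensor product of $1_H$ with a matrix of rank $j-c$. Therefore $H^{j-c}$ is a direct summand of $L_n/\lambda^jL_n$, with a complement of dimension $cd$. By the Krull--Schmidt theorem $|N_j|\le cd$. As $j$ is arbitrary, this is a contradiction.

{\it Step 2: infinitely many dimensions.} We follow [Sm]. By Step 1 there is an infinite set $\mathcal X$ of pairwise non-isomorphic indecomposable objects of some size $d$. Fix $b\ge d$ and put $s=2^b$. The Auslander--Reiten quiver is locally finite. So after removing finitely many members, no $X\in\mathcal X$ is within distance $s$ of a summand of $G$.

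For $X\in\mathcal X$, take a non-zero map from an indecomposable summand of $G$ to $X$, and factor it $s$ times through right almost split maps. This gives a chain $X_s\to\cdots\to X_0=X$ of irreducible maps between indecomposables with non-zero composite. By the Harada--Sai lemma in $A$-mod, $|X_i|>b$ for some $i$. There is a constant $C\ge1$, depending only on $A$, with $|X_{i+1}|\le|X_i|+|\tau X_i|\le C|X_i|$. Each object is within distance $s$ of only finitely many members of $\mathcal X$. So there are infinitely many indecomposables of some size $d'$ with $b<d'\le C^sd$.

{\it Step 3: families.} For such a $d'$, the indecomposable Gorenstein-projective modules form a constructible subset of $\Rep_{d'}(A)$ with infinitely many orbits. It is a finite union of irreducible, locally closed, ${\rm GL}_{d'}$-stable subsets, on each of which the orbit dimension is constant. One of them contains more than one orbit, and all orbits are closed in it. An irreducible curve in it through two non-isomorphic points is a one-parameter family. \qed

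\subsection{} Let $Q$ be a finite acyclic quiver and $\Lambda=kQ\otimes_kA$. Following [SZ], $\Mon(Q,\GP(A))$ consists of the representations $(X_i,X_\alpha)$ of $Q$ in $\GP(A)$ such that, for every vertex $i$, the map $\bigoplus_{\alpha:j\to i}X_j\to X_i$ is injective with cokernel in $\GP(A)$. A module is {\it generic} if it is indecomposable, of infinite dimension, and of finite length over its endomorphism ring.

\begin{cor}\label{mon}
Let $A$ be a Gorenstein algebra. The following are equivalent.

{\rm (i)} $\Mon(Q,\GP(A))$ is of finite type.

{\rm (ii)} $\Mon(Q,\GP(A))$ has finitely many isomorphism classes in each dimension.

{\rm (iii)} No generic $\Lambda$-module is Gorenstein-projective.

\noindent If $k$ is uncountable, they are also equivalent to

{\rm (iv)} $\Mon(Q,\GP(A))$ has at most countably many isomorphism classes.
\end{cor}

\begin{proof}
The algebra $\Lambda$ is Gorenstein, and $\GP(\Lambda)=\Mon(Q,\GP(A))$ by [SZ, Corollary 3.6]. So Theorem \ref{main} shows that (i) is equivalent to (ii), and to (iv) when $k$ is uncountable. If (i) holds, then every Gorenstein-projective $\Lambda$-module is a direct sum of finite-dimensional ones ([C]). This gives (iii).

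Suppose that (i) fails. Let $M$ be the generic fibre of a family provided by Theorem \ref{main}. It has finite dimension over the function field of the curve. So it is a direct sum of indecomposable $\Lambda$-modules of finite length over their endomorphism rings ([CB1]). For $i\ge1$ we have $\Tor_i^\Lambda(D\Lambda,M)=0$, as this holds for the closed fibres. Dualizing, $\Ext^i_\Lambda(M,\Lambda)=0$. Projective $\Lambda$-modules are summands of products of copies of $\Lambda$, so $M$ is Gorenstein-projective by [EJ, Corollary 11.5.3].

Suppose that $M$ has a finite-dimensional indecomposable summand $H$. Let $H\to E$ be left almost split in $\Lambda$-mod. Then $\Hom(E,M)\to\Hom(H,M)$ is not surjective, and the same holds for almost all closed fibres. These fibres are then isomorphic to $H$, which is impossible. So the indecomposable summands of $M$ are generic.
\end{proof}

\section{\bf Finiteness for Gorenstein orders}

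\subsection{} Let $R=k[[x_1,\dots,x_m]]$ with $m\ge1$, and let $\mm$ be its maximal ideal. A {\it Gorenstein $R$-order} is an $R$-algebra $\Gamma$, free of finite rank over $R$, such that $\Hom_R(\Gamma,R)$ is a projective $\Gamma$-module. It has an {\it isolated singularity} if ${\rm gl.dim}\,\Gamma_{\mathfrak p}=\dim R_{\mathfrak p}$ for all primes $\mathfrak p\ne\mm$. Let $\CM(\Gamma)$ be the category of $\Gamma$-modules which are free of finite rank over $R$. By Noether normalization, this setting includes the complete local Gorenstein $k$-algebras of positive dimension with residue field $k$ and an isolated singularity.

\begin{thm}\label{orders}
Let $\Gamma$ be a Gorenstein $R$-order with an isolated singularity. If $\CM(\Gamma)$ is not of finite type, then it contains infinitely many non-isomorphic indecomposable modules of the same rank.
\end{thm}

\subsection{} The category $\CM(\Gamma)$ is a Krull--Schmidt Frobenius category with Auslander--Reiten sequences, and its stable category $\T$ is Hom-finite ([Au]). Every finitely generated $\Gamma$-module has a right $\CM(\Gamma)$-approximation ([AB]). Let $|X|$ be the rank of the representative of $X$ without projective summands. Part (i) of the next lemma is a variant of the reduction argument of [D].

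\begin{lem}\label{lift}
{\rm (i)} For each $H\in\CM(\Gamma)$ there is an integer $e_H$ with the following property. If $e\ge e_H$, $X\in\CM(\Gamma)$, and $(H/\mm^eH)^n$ is a direct summand of $X/\mm^eX$, then $H^n$ is a direct summand of $X$.

{\rm (ii)} The function $|-|$ is a size function on $\T$.
\end{lem}

\begin{proof}
Choose $a\ge1$ such that $\mm^a$ annihilates $\End_\T(H)$. Then it annihilates $\Ext^i_\Gamma(X,H)$ and $\Ext^i_\Gamma(H,X)$ for all $X\in\CM(\Gamma)$ and $i\ge1$. The ideal $\xx_s=(x_1^s,\dots,x_m^s)$ has a Koszul resolution with $m$ terms, and the inclusion $\xx_{s+a}\subseteq\xx_s$ lifts to a chain map with entries in $\mm^a$. Tensor these resolutions with $H$. We see that $\Ext^1_\Gamma(X,\xx_sH)$ has a natural filtration with $m$ factors, each a subquotient of a sum of copies of some $\Ext_\Gamma^i(X,H)$ with $i\ge1$. The inclusion induces zero on the factors. The same argument applies with $X$ and $H$ exchanged. So for $\xx=\xx_{1+ma}$ the maps
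$$\Ext_\Gamma^1(X,\xx H)\to\Ext_\Gamma^1(X,\mm H)\quad\text{and}\quad\Ext_\Gamma^1(H,\xx X)\to\Ext_\Gamma^1(H,\mm X)\eqno(7.1)$$
vanish for all $X\in\CM(\Gamma)$.

(i) Take $e_H$ with $\mm^{e_H}\subseteq\xx$. By (7.1), the inclusion of the summand and the projection onto it agree modulo $\mm$ with maps $H^n\to X$ and $X\to H^n$. Their composite is the identity modulo $\mm$, so it is invertible.

(ii) Condition (S2) follows from an approximation of $\Gamma/\rad\Gamma$, as in Lemma \ref{gp}. By (7.1), $\Ext_\Gamma^1(X,H)$ embeds in $\Ext_\Gamma^1(X,H/\xx H)$. The latter is a quotient of $\Hom_\Gamma(\Omega X,H/\xx H)$, whose dimension is at most a constant times the rank of $X$. So $\hom(X,H[1])$ is at most a constant, depending on $H$, times $|X|$. Serre duality gives (S1).
\end{proof}

\subsection{Proof of Theorem \ref{orders}.} Suppose that there are finitely many isomorphism classes of each rank. Then $\T$ is discrete, and Lemmas \ref{tube} and \ref{cones} apply. The proof of Lemma \ref{arcs} works with $R$ in place of $k$. It gives $\Gamma[[\lambda]]$-modules $L_n$, free of a fixed rank $d$ over $R[[\lambda]]$, such that $N_j$ is a summand of $L_n/\lambda^jL_n$ for $j\le n$.

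Choose $e$ with $e\ge e_H$ for each of the finitely many $H\in\CM(\Gamma)$ of rank $d$. Let $\Rep_{d,e}$ be the $k$-variety of $R$-algebra maps $\Gamma\to M_d(R/\mm^e)$. We use the strong approximation theorem [PP]: for a system of polynomial equations over $R$ and an integer $e$, there is $e'\ge e$ such that every solution modulo $\mm^{e'}$ agrees modulo $\mm^e$ with a solution in $R$. So for suitable $e'$, the image of $\Rep_{d,e'}\to\Rep_{d,e}$ is the union of the finitely many orbits of the modules $H/\mm^eH$.

Form the limit of the modules $L_n/\mm^{e'}L_n$ as in Step 1 of 6.4. It is a $k^*((\lambda))$-point of $\Rep_{d,e'}$, so its reduction modulo $\mm^e$ lies in the orbit of some $H/\mm^eH$. As in 6.4, there is $c\ge1$ with the following property: for each $j>c$ there is $n\ge j$ such that $(H/\mm^eH)^{j-c}$ is a summand of the reduction of $L_n/\lambda^jL_n$ modulo $\mm^e$. By Lemma \ref{lift}(i), $H^{j-c}$ is a summand of $L_n/\lambda^jL_n$. Hence $|N_j|\le cd$ for all $j>c$, which contradicts discreteness. \qed

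\end{document}
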